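\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Grit}{Grit}
\DeclareMathOperator{\Borch}{Borch}
\DeclareMathOperator{\ord}{ord}
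\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Borcherds products of weight 2]
{Paramodular Borcherds products of weight 2 are almost always Gritsenko lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, apart from finitely many exceptions and their rescalings, every holomorphic paramodular Borcherds product of weight $2$ whose level is not an even square is a Gritsenko lift. Over these levels there are therefore only finitely many primitive antisymmetric products of weight $2$, and Borcherds products yield the newforms of only finitely many abelian surfaces. We also show that every modular form of weight $2$ for $2U\oplus L(-1)$ with $\rank(L)\ge2$ is a Gritsenko lift.
\end{abstract}

\maketitle

\section{Introduction}

Let $M_k(\Gamma_N)$ be the space of Siegel modular forms of weight $k$ for the paramodular group of level $N$. Jacobi forms of index $N$ give two kinds of paramodular forms: the Gritsenko lifts $\Grit(\phi)$ of forms of weight $k$, and the Borcherds products $\Borch(\Psi)$ of weakly holomorphic forms of weight $0$. The theta block conjecture of Gritsenko, Poor and Yuen \cite{GPY1} predicts that the lift of a holomorphic pure theta block of $q$-order one is a Borcherds product. Gritsenko and Wang \cite{GW} proved it for an infinite series of weight $2$ by restricting a single product on $\Orth(2,6)$. Three more series were treated in \cite{DW}, and Wang and Williams \cite{WW1} proved the whole conjecture.

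In weight $2$ the forms of arithmetic interest are the non-lifts. By the conjecture of Brumer and Kramer \cite{BK}, every abelian surface over $\QQ$ with endomorphism ring $\ZZ$ corresponds to one. Borcherds products are the main tool for constructing them. The newform of level $277$ is a linear combination of a product and a lift \cite{PSY1}, and the antisymmetric newform of level $587$ is itself a product \cite{GPY2}; see \cite{PSY2} for the other prime levels below $600$. Infinite families of antisymmetric products are known among meromorphic forms \cite{GPY2} and among holomorphic forms of weight $3$ \cite{GW3}. This leads to the following question.
\smallskip

\noindent{\bf Question.} {\it Is there an infinite series of holomorphic Borcherds products of weight $2$ which are not Gritsenko lifts?}
\smallskip

One trivial construction has to be excluded. If $F(\tau,z,\omega)$ is a product of level $N$, then its {\it rescaling} $F(\tau,dz,d^2\omega)$ is a product of level $d^2N$. We call a product {\it primitive} if it is not such a rescaling with $d>1$.

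\begin{theorem}\label{main}
Let $N$ run through all positive integers which are not even squares. Then all but finitely many of the primitive Borcherds products in the spaces $M_2(\Gamma_N)$ are Gritsenko lifts.

The same is true over all levels if one omits the products which are divisible by a holomorphic Borcherds product of weight $1/2$.
\end{theorem}

Thus the identity between sums and products found in \cite{GW} is forced on any infinite series of weight $2$ over these levels. The consequences for antisymmetric forms and abelian surfaces are given in \S\ref{sec:cor}. By \cite{GW3}, nothing similar holds in weight $3$.

The closest earlier finiteness results concern products of a given weight and level \cite{PSY1} and reflective modular forms \cite{LW}. Here neither the level nor the divisor is restricted. In \S\ref{sec:pull} we show that an infinite sequence of products of fixed weight has a subsequence obtained from fixed products in several variables by pull-back and multiplication. In \S\ref{sec:orth} we prove that in several variables every form of weight $2$ is a lift. The second step uses Arthur's classification \cite{Ar} for a quasi-split group $\SO(6)$, and so depends on the stabilization of the twisted trace formula assumed there. The proof does not give an effective list of exceptions.

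\section{Lift constructions and uniform estimates}

We write $e(x)=e^{2\pi ix}$ and $Q(x)=\frac12(x,x)$. For an even positive definite lattice $L$, let $J_{k,L}$ and $J^!_{k,L}$ be the spaces of holomorphic and weakly holomorphic Jacobi forms
$$
\psi(\tau,\fz)=\sum_{n\in\ZZ,\ \ell\in L^\vee}f(n,\ell)q^n\zeta^\ell,
\qquad q=e(\tau),\quad \zeta^\ell=e((\ell,\fz)),
$$
of weight $k$ and index one for $L$. The coefficient $f(n,\ell)$ depends only on $n-Q(\ell)$ and on $\ell$ modulo $L$. The theta coefficients of $\psi$ form a vector valued modular form of weight $k-\frac12\rank(L)$ for a unitary representation. So a nonzero holomorphic Jacobi form has $k\ge\frac12\rank(L)$, and a form of weight $0$ is determined by its coefficients with $n<Q(\ell)$.

A holomorphic modular form for $2U\oplus L(-1)$ is a function of $(\tau,\fz,\omega)$. Its expansion contains only monomials $q^n\zeta^\ell\xi^m$, $\xi=e(\omega)$, with $n,m\ge0$ and $nm\ge Q(\ell)$. The lift of $\phi\in J_{2,L}$ is $\Grit(\phi)=\sum_{m\ge1}(\phi|T_-(m))\xi^m$. It has weight $2$ for $\widetilde\Orth^+(2U\oplus L(-1))$ and is symmetric in $\tau$ and $\omega$ (see \cite{G94}).

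\begin{theorem}[\cite{Bo}, \cite{GN}, {\cite[Theorem 4.2]{G18}}]
Let $\psi\in J^!_{0,L}$ have integral coefficients $f(n,\ell)$, and put $k=\frac12f(0,0)$. Then
\begin{gather*}
\Borch(\psi)=\Theta\,\xi^C\prod_{m\ge1}\prod_{n,\ell}(1-q^n\zeta^\ell\xi^m)^{f(nm,\ell)},\\
\Theta=\eta^{2k}\prod_{\ell>0}\Bigl(\frac{\vartheta(\tau,(\ell,\fz))}{\eta(\tau)}\Bigr)^{f(0,\ell)},
\qquad C\cdot(\fz,\fz)=\sum_{\ell>0}f(0,\ell)(\ell,\fz)^2,
\end{gather*}
is a meromorphic modular form of weight $k$ for $\widetilde\Orth^+(2U\oplus L(-1))$ with a multiplier system of finite order. It is symmetric or antisymmetric in $\tau$ and $\omega$. Its divisor consists of the orbits of the hyperplanes $(n,\ell,1)^\perp$ with $n<Q(\ell)$, with multiplicities $\sum_{d\ge1}f(d^2n,d\ell)$.
\end{theorem}

The $q$-order of the theta block $\Theta$ is $A=(k+\kappa)/12$, where $\kappa=\sum_{\ell>0}f(0,\ell)$ is its order at $\fz=0$. If the product is holomorphic, the exchange of $\tau$ and $\omega$ shows that
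\begin{equation}\label{AC}
0\le C\le A,\qquad C\equiv A\bmod 1.
\end{equation}
The multiplier system of $\Theta$ on $\SL_2(\ZZ)$ is that of $\eta^{24A}$. If $k$ and $A$ are integers, then $\Theta$ has trivial character and the product is invariant under the Jacobi group.

Paramodular forms are the case $L=\langle2N\rangle$, with $\omega$ replaced by $N\omega$. If $v\in L$ and $Q(v)=N$, the substitution $\fz=zv$ gives forms of index or level $N$, and it commutes with $\Grit$. Up to sign it also commutes with $\Borch$, provided that $(\ell,v)\ne0$ for all $\ell\ne0$ with $f(0,\ell)\ne0$. We call such a vector $v$ {\it regular} for $\psi$.

Now let $\Psi=\sum c(n,r)q^n\zeta^r\in J^!_{0,N}$ have integral coefficients. Put $\cA=\ZZ/2N\ZZ$ and $a(\alpha,r)=c(n,r)$, where $\alpha=n-r^2/4N$ and $r\in\cA$. The theta coefficients $h_r=\sum_\alpha a(\alpha,r)q^\alpha$ satisfy (see \cite[\S5]{EZ})
\begin{equation}\label{ST}
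\begin{split}
h_r(\tau+1)&=e(-r^2/4N)\,h_r(\tau),\\
h_r(\tau)&=\frac{(\tau/i)^{1/2}}{\sqrt{2N}}\sum_{s\in\cA}e(rs/2N)\,h_s(-1/\tau).
\end{split}
\end{equation}
We give each point of $\cA$ the mass $(2N)^{-1/2}$ and write $\|\cdot\|_p$ for the corresponding norms. For $t>0$ we put
$$
E_t(\Psi)=\frac1{\sqrt{2N}}\sum_{r\in\cA}\sum_\alpha a(\alpha,r)^2e^{-t\alpha}.
$$

\begin{proposition}\label{bounds}
Suppose that $\Borch(\Psi)$ is holomorphic of weight $k$. Then $a(\alpha,r)=0$ for $\alpha<-K$, where $K$ depends only on $k$. For every $t>0$ the number $E_t(\Psi)$ is bounded in terms of $k$ and $t$.
\end{proposition}

\begin{proof}
The order function of the holomorphic theta block $\Theta$ (see \cite{GSZ}) is
$$
\ord(x)=\frac k{12}+\frac12\sum_{r>0}c(0,r)B_2(\{rx\}).
$$
It is nonnegative and has mean $k/12$. The Fourier series of $B_2$ and M\"obius inversion give
$$
\sum_{r>0}c(0,r)\cos2\pi rx=2\pi^2\sum_{d\ge1}\frac{\mu(d)}{d^2}\Bigl(\ord(dx)-\frac k{12}\Bigr),
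$$
so the left side has $L^1$-norm $O(k)$. By \cite{MPS} we have $\int_0^1|\sum b_je(n_jx)|\,dx\gg\sum|b_j|/j$ for integers $n_1<n_2<\cdots$. Hence the number and the sizes of the nonzero integers $c(0,r)$ are bounded, and $\ord(x)\le K$ for some $K=K(k)$.

Fix $x\in\RR$ and $\varepsilon>0$, and give the monomial with exponent $\lambda=(n,r,m)$ the degree $w(\lambda)=n+rx+mNx^2+\varepsilon m$. Only finitely many factors of the product have degree below a given bound. All monomials of $\Borch(\Psi)$ have nonnegative degree, and lowest degrees add under multiplication. With $c(\lambda)=c(nm,r)$ we get
$$
\ord(x)+\varepsilon C+\sum_{m\ge1}\sum_{n,r}c(\lambda)\min(0,w(\lambda))\ge0.
$$
If $w(\lambda)<0$, then $b(\lambda)=\sum_dc(d\lambda)$ is a multiplicity of the divisor, so $b(\lambda)\ge0$. Moreover $\sum_dd\,c(d\lambda)=\sum_d\varphi(d)b(d\lambda)\ge b(\lambda)$, where $\varphi$ is Euler's function. We collect the multiples of each primitive $\lambda$, keep only $m=1$ and let $\varepsilon\to0$. Writing $b(\alpha,r)=\sum_da(d^2\alpha,dr)$, we obtain
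\begin{equation}\label{trop}
\sum_{r\in\ZZ}\sum_{\alpha<0}b(\alpha,r)\max\Bigl(0,|\alpha|-N\bigl(x+\tfrac r{2N}\bigr)^2\Bigr)\le\ord(x).
\end{equation}
Evaluating \eqref{trop} at $x=-r/2N$, and integrating it over $[0,1]$, gives
$$
|\alpha|\,b(\alpha,r)\le K,\qquad
\sum_{r\in\cA}\sum_{\alpha<0}|\alpha|^{3/2}b(\alpha,r)\le\frac k{16}\sqrt N.
$$
Now $a(\alpha,r)=\sum_d\mu(d)b(d^2\alpha,dr)$. So $a(\alpha,r)=0$ for $\alpha<-K$. If $\alpha\le-1/30$, only bounded values of $d$ contribute. Since $r\mapsto dr$ is at most $d$-to-one, it follows that
\begin{equation}\label{polar}
\sum_{r\in\cA}\ \sum_{\alpha\le-1/30}a(\alpha,r)^2=O_k(\sqrt N).
\end{equation}

The rest is a version of the classical area theorem. The function $u(\tau)=y^{-1/2}\|h(\tau)\|_2^2$, $y=\operatorname{Im}\tau$, is $\SL_2(\ZZ)$-invariant. It is subharmonic because $\log u$ is. Its mean at height $y$ is $y^{-1/2}E_{4\pi y}(\Psi)$. By Green's formula on the truncated fundamental domain, this mean is nondecreasing for $y\ge1$. Differentiation at $y=1$ gives
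$$
\sum_{r\in\cA}\sum_\alpha a(\alpha,r)^2\bigl(\tfrac12+4\pi\alpha\bigr)e^{-4\pi\alpha}\le0.
$$
As $\frac12>\frac{4\pi}{30}$, the estimate \eqref{polar} bounds $E_{4\pi}(\Psi)$. The Cauchy--Schwarz inequality then bounds $u$ on each horizontal line with $y\ge2$. By the maximum principle $u$ is bounded on compact subsets of $\HH$, independently of $\Psi$. This bounds every $E_t(\Psi)$.
\end{proof}

\begin{lemma}\label{gap}
If $\Psi\ne0$ has integral coefficients and $a(\alpha,r)=0$ for $\alpha<-K$, then $E_1(\Psi)\ge\frac12e^{-2\pi K}$.
\end{lemma}

\begin{proof}
Some $a(\alpha,r)$ with $\alpha<0$ is nonzero, so $|h_r(x+i)|\ge1$ for some $|x|\le\frac12$. The imaginary part of $-1/(x+i)$ lies in $[\frac45,1]$, and $|a|\le a^2$ for integers $a$. Hence \eqref{ST} gives $|h_r(x+i)|\le2e^{2\pi K}E_1(\Psi)$.
\end{proof}

\section{Pull-backs of Jacobi forms of lattice index}\label{sec:pull}

By Proposition \ref{bounds}, the function $r\mapsto h_r(\tau)$ and its Fourier transform are both concentrated on $O(\sqrt N)$ points of $\cA$. We recover a lattice from this property. The separation of a continuous part in Lemma \ref{cont} is adapted from the proofs of the idempotent theorem by Host \cite{Ho} and by Green and Sanders \cite{GS}.

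We fix a non-principal ultrafilter and treat a sequence of numbers, sets, lattices or Jacobi forms as one {\it internal} object. A number $x$ is {\it finite} if it is bounded along the ultrafilter, and its limit is then the standard part $\st x$. We write $x\approx y$ if $\st(x-y)=0$, and $x\ll y$ if $x/y$ is finite. The letters $d,t,M,T,\delta,\varepsilon$ denote ordinary (standard) positive numbers. The content $\st(|X|/\sqrt{2N})$ of internal sets $X\subset\cA$ extends to the countably additive Loeb measure, for which Fubini's theorem holds in Keisler's form (see \cite{Cu}).

Let $\Psi\ne0$ be an internal Jacobi form of weight $0$ and index $N$ with integral coefficients. Assume that, for some standard $K$,
\begin{equation}\label{B}
a(\alpha,r)=0\ \text{ for }\alpha<-K,\qquad E_t(\Psi)\text{ is finite for all }t.
\end{equation}
By integrality and \eqref{ST}, the norms $\|h(\tau)\|_1$ and $\|h(\tau)\|_\infty$ are bounded on compact subsets of $\HH$. In particular $|a(\alpha,r)|\le K_te^{t\alpha}$ with standard constants $K_t$.

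Let $\cX$ be the set of series $\sum c_\alpha q^\alpha$ whose exponents are at least $-K$ and lie in one class of $\RR/\ZZ$, and whose coefficients are integers with $|c_\alpha|\le K_te^{t\alpha}$ for all $t$. This set is compact for locally uniform convergence on $\HH$. Convergence in $\cX$ is termwise: the exponents converge and the corresponding coefficients are eventually constant. The standard part $h^\circ_r$ of $h_r$ belongs to $\cX$.

The terms of $h$ with $\alpha\le T$ are bounded and live on a set of finite measure, and the tails are uniformly small by \eqref{B}. So the normalized sums over $\cA$ used below have the corresponding Loeb integrals as standard parts.

For an even lattice $L$ and a vector $v\in L$ with $Q(v)=N$, let $W=v^\perp\subset L\otimes\RR$, and let $\lambda'$ be the orthogonal projection of $\lambda$ to $W$. Then
\begin{equation}\label{split}
(\ell,\lambda)=\frac{(\ell,v)(\lambda,v)}{2N}+(\ell',\lambda').
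\end{equation}
Given a Euclidean norm $|\cdot|$ on $W$, put $P(M)=\{(\lambda,v)\in\cA:\lambda\in L,\ |\lambda'|\le M\}$. For any $\delta$, finitely many translates of $P(\delta)$ cover $P(M)$.

\begin{lemma}\label{lattice}
There are internal $L$, $v$ and $|\cdot|$, with $L$ of finite rank and finite nonzero determinant, which have the following properties.
\begin{itemize}
\item[(a)] The eigenvalues of $(\cdot,\cdot)$ on $W$ with respect to $|\cdot|$ are finite and not infinitesimal.
\item[(b)] The lattice $L\cap W$ has no nonzero vector of finite norm. The projection $L'$ of $L$ has a reduced basis $b_1,\dots,b_\nu$ of infinitesimal vectors.
\item[(c)] The measure of $P(1)$ is finite, and $h^\circ\ne0$ on a subset of positive measure of a translate of $P(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{gap} there is $\tau_0\in[0,1]+i/4\pi$ such that $f=h(\tau_0)$ satisfies $\|f\|_2\gg1$. By \eqref{ST} we have $\|\hat f\|_1\ll1$, so $\|\hat f\|_4\gg1$ by H\"older's inequality. Let $X=\{r:|f(r)|\ge\varepsilon\}$. Then $|X|\ll\sqrt N$, and the part of $f$ outside $X$ has $L^{4/3}$-norm $O(\varepsilon^{1/4})$. For small $\varepsilon$ the Hausdorff--Young inequality gives $\|\widehat{f1_X}\|_4\gg1$. So the equation $r_1+r_2=r_3+r_4$ has $\gg N^{3/2}$ solutions in $X$.

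We lift $X$ to $[0,2N)$ and apply the theorems of Balog--Szemer\'edi--Gowers and Freiman \cite{TV}. They give a progression
$$
r_0+s(x),\qquad s(x)=\sum_{i=1}^\nu x_is_i,\quad |x_i|\le P_i,\quad \prod(2P_i+1)\ll\sqrt N,
$$
of finite rank which contains $\gg\sqrt N$ elements of $X$. After fixing some coordinates we may assume that all $P_i$ are infinite.

The mean of $|f|^2$ over this box is $\gg1$, and $|f(r)|^2=h_r(\tau_0)\overline{h_r(\tau_0+1)}\,e(-r^2/4N)$. We expand the first two factors by \eqref{ST}. Their Fourier coefficients have finite sums of absolute values. Hence the function $e(-s(x)^2/4N+l(x))$ has mean $\gg1$ in absolute value for some linear form $l$. It follows that there is an integer $d$ with
$$
\operatorname{dist}\bigl(ds_is_j/2N,\ZZ\bigr)\ll(P_iP_j)^{-1}\qquad\text{for all }i,j.
$$
Indeed, for $i=j$ this is Weyl's inequality in $x_i$. We may then pass to a box of subprogressions of positive density on which the square terms give an almost constant phase. For $i\ne j$ we sum over the longer of the two variables and apply Vinogradov's lemma to the other (see \cite[\S\S3--4]{GT} for both tools).

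Replace $s_i$ by $2ds_i$. Finitely many translates of the new progression cover the old one. There is now a real quadratic form $Q_0$ with coefficients $\ll(P_iP_j)^{-1}$ such that $s(x)^2/4N+Q_0(x)$ is integral on $\ZZ^\nu$. Put
$$
L=\{(r,x)\in\ZZ\times\ZZ^\nu:r\equiv s(x)\bmod2N\},\qquad Q(r,x)=\frac{r^2}{4N}+Q_0(x),
$$
$v=(2N,0)$ and $|x|^2=\sum(x_i/P_i)^2$. This is an even lattice, possibly degenerate, with two properties: $|(w_1,w_2)|\ll|w_1||w_2|$ on $W$, and a translate of $P(1)$ contains $\gg\sqrt N$ elements of $X$. Among all triples $(L,v,|\cdot|)$ with these two properties we choose one of least rank.

Suppose that $u\in L\cap W$ is primitive and has finite norm. If $(u,L)=0$, we can pass to $L/\ZZ u$ with the quotient norm. Otherwise we can pass to $L\cap u^\perp$, because $(\lambda,u)$ takes finitely many values for $|\lambda'|\le1$. If the last successive minimum of $L'$ exceeds some $\delta$, we can pass to the sublattice generated by the $\lambda$ with $|\lambda'|\le\delta$. Each of these steps lowers the rank, so (b) holds.

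By (b), the map $\lambda\mapsto(\lambda,v)\in\cA$ is injective on the classes in $L/\ZZ v$ with finite $\lambda'$. Also, the projections of these classes are equidistributed in $W$ with some density $\rho\gg\sqrt N$. If $\Delta$ is the product of the eigenvalues in (a), then $|\det L|=2N|\Delta|/\rho^2$.

Let $B\subset W$ be a convex body of finite diameter which contains a ball of standard radius and on which $|(w_1,w_2)|\le1/8$. Put $Y=\{(\lambda,v):\lambda'\in B\}$. By \eqref{split} we have $|\sum_{s\in Y}e(rs/2N)|\ge|Y|/\sqrt2$ for $r\in Y$. Parseval's identity gives $|Y|\le2\sqrt N$, and so $\rho\vol(B)\le3\sqrt N$. Taking a small ball, we get $\rho\ll\sqrt N$, which completes (c). If an eigenvalue were infinitesimal, we could stretch this ball by any standard factor along the eigenvector, which is impossible. This proves (a) and the assertion on $\det L$.
\end{proof}

The sublattices $L_d=dL+\ZZ v$ also satisfy (a) and (b). Put
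$$
I_d=\{\lambda\in L_d/\ZZ v:\lambda'\approx0\}=dI_1,\qquad
\cS_d=\{(\ell,v)\in\cA:\ell\in L_d^\vee,\ \ell'\text{ finite}\},
$$
and $\cS=\bigcup_d\cS_d$. By (b), an element of $\cS$ determines $\ell$ modulo $\ZZ v$. For $r\in\cA$ let $\chi_r$ be the character $\lambda\mapsto e(r(\lambda,v)/2N)$ of $L/\ZZ v$. Let $B_0$ be the box of all $\lambda\in L/\ZZ v$ with $\lambda'=\sum x_ib_i$ and $|x_ib_i|\le1$.

\begin{lemma}\label{char}
We have $r\in\cS_d$ if and only if $\chi_r\approx1$ on $I_d$. If $r\notin\cS_1$, the mean of $\chi_r$ over $B_0$ is infinitesimal.
\end{lemma}

\begin{proof}
We may take $d=1$. If $r=(\ell,v)$, then $\chi_r(\lambda)=e(-(\ell',\lambda'))$ by \eqref{split}, and this is $\approx1$ on $I_1$.

Now let $r\notin\cS_1$. If $\chi_r$ is nontrivial on the torsion subgroup, which lies in $I_1$, both claims are clear. Otherwise write $\chi_r(b_i)=e(\theta_i)$ with $|\theta_i|\le\frac12$. If all $\theta_i/|b_i|$ were finite, we would have $\chi_r(\lambda)=e(-(w,\lambda'))$ with a finite $w\in W$. Then $rv/2N+w\in L^\vee$ and $r\in\cS_1$. So some $\theta_i/|b_i|$ is infinite. The geometric series in $x_i$ then has infinitesimal mean, and $\chi_r$ is far from $1$ on an infinitesimal multiple of $b_i$.
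\end{proof}

In particular $r\in\cS$ if and only if $dr\in\cS$. A {\it neighbourhood} is a set
$$
\cU=\{\lambda\in L/\ZZ v:|\lambda'|\le\delta,\ |\chi_{s_i}(\lambda)-1|\le\delta\text{ for all }i\}
$$
with finitely many frequencies $s_i\in\cA$. Its image in $\cA$ has positive measure by the pigeonhole principle. A coset of $\cS_1$ is {\it heavy} if $h^\circ$ does not vanish almost everywhere on it. There are at most countably many heavy cosets, and at least one by Lemma \ref{lattice}(c). Let $H$ be their union.

\begin{lemma}\label{cont}
There are series $g_r\in\cX$, $r\in\cA$, with exponents congruent to the standard part of $-r^2/4N$ modulo $1$, such that the following holds.
\begin{itemize}
\item[(a)] On every coset of $\cS_1$ we have $g=h^\circ$ almost everywhere.
\item[(b)] For each $T$ there is a neighbourhood $\cU_T$ with frequencies in $H$ with this property. If $\lambda\in\cU_T$ and $g_r$ has a nonzero term $cq^\alpha$ with $\alpha\le T$, then $g_{r+(\lambda,v)}$ has a term $cq^{\beta}$ with $|\beta-\alpha|<1/10$.
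\end{itemize}
\end{lemma}

\begin{proof}
Define
$$
g_r(\tau)=(\tau/i)^{1/2}\int_H\st e(rs/2N)\,h^\circ_s(-1/\tau)\,ds.
$$
By \eqref{ST}, $h_r^\circ-g_r$ is the same integral over $\cA\setminus H$. Fix $r$ and $\tau$, and take the mean square of this difference at $r+(\lambda,v)$ over $\lambda\in B_0$. We get a double integral over $s_1,s_2\notin H$ whose integrand contains the mean of $\chi_{s_1-s_2}$. By Lemma \ref{char}, only $s_2\in s_1+\cS_1$ contributes. This coset is not heavy, so the integral is zero. Countably many translates of the image of $B_0$ cover a coset, and countably many values of $\tau$ suffice. This proves (a).

For $\tau$ in a compact set, all but $\varepsilon$ of the integral of $|h_s^\circ(-1/\tau)|$ over $H$ comes from the points $s=s_i+(\ell,v)$, with finitely many $s_i\in H$ and with $\ell\in L^\vee$, $|\ell'|\le M$. For these points $\chi_s(\lambda)=\chi_{s_i}(\lambda)e(-(\ell',\lambda'))$. So $g_{r+(\lambda,v)}-g_r$ is as small as we like on this compact set, uniformly in $r$, when $\lambda$ lies in a suitable neighbourhood with frequencies in $H$.

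Together with (a), this shows that $g_r$ is a limit of series $h^\circ_{r+(\lambda,v)}$ with $\lambda'\to0$ and $\chi_r(\lambda)\to1$. We have
\begin{equation}\label{expo}
-\frac{(r+(\lambda,v))^2}{4N}\equiv-\frac{r^2}{4N}-\frac{r(\lambda,v)}{2N}+Q(\lambda')\bmod1.
\end{equation}
Hence $g_r$ lies in $\cX$ and has the stated exponents. Assertion (b) follows from the uniform continuity just proved and the compactness of $\cX$.
\end{proof}

Let $\ell$ lie in some $L_d^\vee$ and have finite projection $\ell'$. For a finite $\gamma\in\ZZ-Q(\ell)$, let $\tilde f(\gamma,\ell)$ be the coefficient of $q^{\gamma+\st Q(\ell')}$ in $g_{(\ell,v)}$. These numbers $\gamma$ are standard rationals, and by \eqref{split} they account for all terms of $g_{(\ell,v)}$.

\begin{lemma}\label{periodic}
The lattice $L$ is positive definite, and $g$ vanishes outside $\cS$. We have $\tilde f(\gamma,\ell)=0$ for $\gamma<-K$, and $|\tilde f(\gamma,\ell)|\le K_te^{t\gamma}$. For each $T$ there is $d=d(T)$ such that, for $\gamma\le T$, the function $\tilde f(\gamma,\cdot)$ is supported on $L_d^\vee$ and depends only on the class modulo $L_d$.
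\end{lemma}

\begin{proof}
Shrink $\cU_T$ so that $|Q(\lambda')|<1/10$ on it. Let $g_r$ have a term with exponent $\alpha_0\le T$, and let $\lambda\in\cU_T$. By Lemma \ref{cont}(b) we can follow this term through the series $g_{r+n(\lambda,v)}$, in both directions, as long as its exponent $\alpha_n$ stays at most $T$. By \eqref{expo},
$$
\alpha_{n+1}-2\alpha_n+\alpha_{n-1}=2\st Q(\lambda'),
$$
since the two sides are congruent modulo $1$ and both are small. A concave sequence which starts to decrease tends to $-\infty$, while $\alpha_n\ge-K$. Therefore
\begin{equation}\label{convex}
\st Q(\lambda')\ge0,\qquad\text{and}\quad\alpha_1=\alpha_0\ \text{ if }Q(\lambda')\approx0.
\end{equation}

Since $g\ne0$, such a term exists for large $T$. Suppose that $\st Q(w)<0$ for a unit vector $w\in W$. Choose many elements of $L$ whose projections are infinitely close to distinct small standard multiples of $w$. By the pigeonhole principle the difference of two of them lies in $\cU_T$, contrary to \eqref{convex}. So $L$ is positive definite, by Lemma \ref{lattice}(a).

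Finitely many translates of $\cU_T\cap I_1$ cover $I_1$, because a torus is compact. The group generated by this set therefore contains $I_d$ for some $d=d(T)$. By \eqref{convex}, the terms of $g_r$ with exponent at most $T$ do not change when $r$ is translated by $(\lambda,v)$, $\lambda\in I_d$. If there is such a term, then $\chi_r\approx1$ on $I_d$ by \eqref{expo}, so $r\in\cS_d$. Thus $g$ is supported on $\cS$, and $H\subset\cS$. It follows that every $\cU_{T_1}$ contains all $\lambda$ with sufficiently small projection in some $L_{d_1}$.

Now fix $\gamma\le T$ and $\ell$, and take $T_1>\gamma+Q(\ell')+1$. Choose $d_1$ as above, divisible by $d(T)$ and with $\ell\in L_{d_1}^\vee$. By finitely many small steps $\lambda\in L_{d_1}$ we move $\ell'$ along a segment to an infinitesimal vector. In each step the exponent $\gamma+Q(\ell')$ changes by less than $1/10$, so Lemma \ref{cont}(b) shows that $\tilde f(\gamma,\ell)$ does not change. We are reduced to the case $\ell'\approx0$. There the exponent is $\gamma$ itself, and all assertions follow from the previous paragraph and from $g_r\in\cX$.
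\end{proof}

There are finitely many positive definite lattices of given rank and determinant. So we may regard $L$ and each $L_d$ as ordinary lattices. Only $v$ varies along the sequence.

\begin{lemma}\label{jacobi}
For $d=d(1)$ the series $\psi=\sum\tilde f(\gamma,\ell)q^{\gamma+Q(\ell)}\zeta^\ell$ is a nonzero element of $J^!_{0,L_d}$. Its pull-back $\psi(\tau,zv)$ satisfies \eqref{B}, and the theta coefficients of the pull-back have standard parts $g_r$.
\end{lemma}

\begin{proof}
Let $d$ be any multiple of $d(1)$ and let $\beta\in L_d^\vee/L_d$. The pull-back of the theta series of $\beta$ has theta coefficients $\theta_{\beta,r}=\sum q^{Q(\ell')}$, where $\ell\in\beta/\ZZ v$ and $(\ell,v)\equiv r$. The theta series for $L_d$ and for $\langle2N\rangle$ transform by unitary matrices. Hence the functions
$$
H_\beta(\tau)=\frac{(\det L_d)^{1/2}(2y)^{\nu/2}}{\sqrt{2N}}\sum_{r\in\cA}h_r(\tau)\overline{\theta_{\beta,r}(\tau)}
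$$
transform like the theta coefficients of a Jacobi form of weight $0$ for $L_d$.

The vectors $\ell'$ are equidistributed in $W$ with density $(2N/\det L_d)^{1/2}$ for the volume defined by $(\cdot,\cdot)$, and $\int_We^{-4\pi yQ(w)}dw=(2y)^{-\nu/2}$. Lemmas \ref{cont}(a) and \ref{periodic} therefore give
$$
\st H_\beta=\sum_\gamma f_d(\gamma,\beta)q^\gamma,
$$
where $f_d(\gamma,\beta)$ is the mean of the periodic function $\tilde f(\gamma,\cdot)$ on $\beta$. These functions are holomorphic, so they define a form $\psi_d\in J^!_{0,L_d}$.

If $d(T)$ divides $d$, then $f_d=\tilde f$ for $\gamma\le T$. In particular $\psi_d$ and $\psi_{d(1)}$ are forms in $J^!_{0,L_d}$ with the same coefficients for $\gamma<0$, and so they are equal. Letting $T$ grow, we get $\psi_{d(1)}=\psi$.

The $r$-th theta coefficient of the pull-back is $\sum_\beta\theta_{\beta,r}\st H_\beta$. By Lemma \ref{lattice}(b), the vectors $\ell'$ occurring in it are infinitely far from each other. So its standard part is $g_r$. The same separation, together with the density above, gives \eqref{B}.
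\end{proof}

We can now prove the result of this section.

\begin{theorem}\label{structure}
Let $\Borch(\Psi_j)$, $j\ge1$, be holomorphic paramodular products of the same weight and of levels $N_j$. Then there are even positive definite lattices $L_1,\dots,L_s$ and nonzero forms $\psi_i\in J^!_{0,L_i}$, with integral coefficients and holomorphic products $\Borch(\psi_i)$, such that for infinitely many $j$
$$
\Psi_j(\tau,z)=\sum_{i=1}^s\psi_i(\tau,zv_{ij}).
$$
Here $v_{ij}\in L_i$ is regular for $\psi_i$, and $Q(v_{ij})=N_j$.
\end{theorem}

\begin{proof}
The internal form $\Psi=(\Psi_j)$ satisfies \eqref{B} by Proposition \ref{bounds}. The coefficients $a^\circ$ of $h^\circ$ also have the following property: for almost all $r$ and all standard $\alpha<0$ in the class of $-r^2/4N$,
\begin{equation}\label{pos}
\sum_{d\ge1}a^\circ(d^2\alpha,dr)\ge0.
\end{equation}

Let $\Psi\ne0$ be any internal integral form satisfying \eqref{B} and \eqref{pos}, and let $\psi$ be given by Lemma \ref{jacobi}. The vector $v$ is regular by Lemma \ref{lattice}(b). Fix $\gamma<0$ and a class $\beta$. The numbers $(\ell,v)$ with $\ell\in\beta$ and $Q(\ell')<|\gamma|/2$ form a set of positive measure. Preimages of null sets under $r\mapsto dr$ are null. So \eqref{pos} and Lemma \ref{cont}(a) give $\sum_d\tilde f(d^2\gamma,d\ell)\ge0$. Thus $\Borch(\psi)$ is holomorphic.

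The form $\Psi^{(1)}=\Psi-\psi(\tau,zv)$ is integral and satisfies \eqref{B} with the same $K$. The standard parts of its theta coefficients vanish almost everywhere on $\cS$ and equal $h^\circ$ outside $\cS$. Since $r\in\cS$ if and only if $dr\in\cS$, it satisfies \eqref{pos} as well. Moreover, by Lemma \ref{gap},
$$
\st E_1(\Psi^{(1)})=\st E_1(\Psi)-\st E_1(\psi(\tau,zv))\le\st E_1(\Psi)-\tfrac12e^{-2\pi K}.
$$
We repeat the construction as long as the remainder is nonzero. It stops after finitely many steps, and the resulting identity holds for all $j$ in a set of the ultrafilter.
\end{proof}

\section{Orthogonal modular forms of weight 2}\label{sec:orth}

Until Theorem \ref{lifts} the lattice $L$ has rank $2$. We put $\mathbb K=\QQ(\sqrt{-\det L})$. The first lemma follows Skoruppa's method for Jacobi forms of weight one \cite{Sk}.

\begin{lemma}\label{CM}
Let $\phi\in J_{2,L}$. Suppose that for all primes $p$ inert in $\mathbb K$, outside a set of density zero, the coefficient $f(n,\ell)$ of $\phi$ vanishes whenever $n-Q(\ell)$ has odd $p$-adic valuation. Then $\phi=0$.
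\end{lemma}

\begin{proof}
After a rescaling of $\tau$, a theta coefficient $h$ of $\phi$ is a form of weight one on some $\Gamma_1(M)$. For the given primes $p\nmid M$, the form $h|T(p)$ has Fourier coefficients only at multiples of $p$, so it is zero. By \cite{DS} and Chebotarev's theorem, the Galois representation of every eigenform occurring in $h$ has trace zero outside $\operatorname{Gal}(\overline\QQ/\mathbb K)$. It is therefore induced from $\mathbb K$. This includes the Eisenstein series. By Hecke's construction, $h$ is a linear combination of theta series of cosets of binary even lattices $L_1$ which are rationally similar to the norm form of $\mathbb K$.

So $\phi$ is a linear combination of pull-backs of the Jacobi theta series of the lattices $\Lambda=L\oplus L_1$. By averaging over $\SL_2(\ZZ)$, we may assume that for each $\Lambda$ the coefficients form an invariant vector $u$ of the Weil representation on $\CC[\Lambda^\vee/\Lambda]$.

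The lattice $\Lambda$ is positive definite of rank $4$ and has square determinant. Hence it is anisotropic at some finite prime $p$. The vectors of $\Lambda\otimes\QQ_p$ with $Q(x)\in\ZZ_p$ then form a lattice $\Lambda_0$. Invariance under $\tau\mapsto\tau+1$ shows that $u$ is supported on classes whose $p$-part lies in $\Lambda_0$. Invariance under $\tau\mapsto-1/\tau$ then shows that $u$ is invariant under translation by $\Lambda_0^\vee$. If $u\ne0$, we get $\Lambda_0^\vee=\Lambda_0$. But an even unimodular $\ZZ_p$-lattice of rank $4$ is isotropic. So $u=0$.
\end{proof}

Let $V=(2U\oplus L(-1))\otimes\QQ$ and $G=\SO(V)$. This group is quasi-split and splits over $\mathbb K$. Let $e_0$ be the isotropic vector which defines the tube domain, and let $V_1=e_0^\perp/\QQ e_0$. The unipotent radical $\mathcal N$ of the stabilizer of $\QQ e_0$ is isomorphic to $V_1$. A Fourier index $\lambda=(n,\ell,m)$ has norm $Q(\lambda)=nm-Q(\ell)$ and defines a character $e_\lambda$ of $\mathcal N$.

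We identify $2U$ with the $2\times2$ matrices, on which $\SL_2\times\SL_2$ acts from the two sides. On the surface $\fz=0$ the two factors act on $\tau$ and $\omega$. Let $D_p$ be the difference of the Hecke operators of $\operatorname{diag}(p,p^{-1})$ for the two factors. The idea of detecting lifts by such operators is due to Heim and Murase \cite{HM}.

\begin{lemma}\label{local}
Let $p\nmid2\det L$, and let $K_p=\SO((2U\oplus L(-1))\otimes\ZZ_p)$.
\begin{itemize}
\item[(a)] The operator $D_p$ kills every function of $g\in G(\QQ_p)$ which depends only on the spinor norm of $g$ and on the content of the vector $g^{-1}e_0$.
\item[(b)] Let $p$ be inert in $\mathbb K$. Let $\Pi_p$ be an irreducible $K_p$-spherical representation whose Satake class has the eigenvalue $p$ in the adjoint representation. Then either $D_p$ kills the spherical vector, or $\Pi_p$ has no nonzero $(\mathcal N(\QQ_p),e_\lambda)$-equivariant functional whenever $Q(\lambda)$ has odd valuation.
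\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $\SL_2\times\SL_2$ has trivial spinor norm. So we may work with a function of $(X,w)\in M_2(\QQ_p)\oplus(L\otimes\QQ_p)$ which depends only on the content. Its images under the two Hecke operators are $\SL_2(\ZZ_p)^2$-invariant and are exchanged by transposition of $X$. They are equal, because every orbit of $\SL_2(\ZZ_p)^2$ contains a diagonal matrix.

(b) The Satake class lies in $\Orth(6,\CC)$ and has eigenvalues $x^{\pm1},y^{\pm1},1,-1$. The adjoint representation is the exterior square. Up to the Weyl group, the assumption means that $y=\pm p$ or $x/y=p$.

If $y=\pm p$, then $\Pi_p$ is the spherical constituent of a representation induced from an unramified character of $\GL_1\times\SO(V_1)$. It is a quotient of the subrepresentation generated by the spherical function, to which (a) applies.

If $x/y=p$, then $\Pi_p$ is a constituent of a representation induced from a character of the stabilizer of an isotropic plane. Every isotropic plane $E$ contains a vector $u\in e_0^\perp$ with nonzero image $\bar u$ in $V_1\otimes\QQ_p$. The elements of $\mathcal N(\QQ_p)$ given by the multiples of $\bar u$ preserve $E$. They are unipotent, so the inducing character is trivial on them. If $(\lambda,\bar u)=0$, then $Q(\lambda)$ is represented by $\bar u^\perp/\QQ_p\bar u\cong L(-1)\otimes\QQ_p$, whose nonzero values have even valuation. So for odd valuation $e_\lambda$ is nontrivial on the stabilizer of every plane. The twisted Jacquet module of the induced representation then vanishes by the localization principle \cite[\S6]{BZ}. By exactness the same holds for $\Pi_p$.
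\end{proof}

\begin{lemma}\label{arthur}
Let $\Pi$ be an irreducible constituent of the automorphic representation of $G$ generated by a square-integrable holomorphic form of weight $2$. Then for almost all $p$ the Satake class of $\Pi_p$ has the eigenvalue $p$ in the adjoint representation.
\end{lemma}

\begin{proof}
We use \cite[Theorems 1.5.1 and 1.5.2]{Ar}. The representation $\Pi$ belongs to the packet of a parameter $\boxplus_i\,\pi_i\boxtimes[d_i]$, where the $\pi_i$ are unitary cuspidal representations of general linear groups and $[d]$ is the $d$-dimensional representation of $\SL_2(\CC)$. If all $d_i$ equal $1$, then the exponents of the archimedean parameter are smaller than $1/2$ in absolute value, and $\Pi_\infty$ is tempered when they vanish.

The infinitesimal character of $\Pi_\infty$ is $(1,0,0)$. It is integral, so these exponents lie in $\frac12\ZZ$ and would have to vanish. But $\Pi_\infty$ is not tempered. In Cartan coordinates $t_1\ge t_2\ge0$, the matrix coefficient of the lowest weight vector is $(\cosh t_1\cosh t_2)^{-2}$, and the Haar density grows like $e^{6t_1+2t_2}$. So this coefficient is not in $L^3$.

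Hence some $d_i$ exceeds $1$. The image of a nonzero nilpotent element of the Arthur $\mathfrak{sl}_2$ gives the required eigenvector.
\end{proof}

\begin{theorem}\label{lifts}
Let $L$ be an even positive definite lattice of rank at least $2$. Let $\Gamma$ be a subgroup of finite index in $\Orth^+(2U\oplus L(-1))$ which contains the Jacobi group and the image of $\SL_2(\ZZ)^2$. Then every holomorphic modular form of weight $2$ for $\Gamma$ is a Gritsenko lift.
\end{theorem}

\begin{proof}
The Fourier--Jacobi coefficient of index $0$ lies in $M_2(\SL_2(\ZZ))=0$. After subtracting a lift we get a form $\Phi=O(\xi^2)$, and we must show that $\Phi=0$. It suffices to do so for its restrictions to all sublattices of rank $2$. So we assume that $\rank(L)=2$ and $\Phi\ne0$.

{\it Adelic forms.} The group $\Spin(V)$ has the congruence subgroup property \cite{Va}. So $\Phi$ is modular for an open compact subgroup $\prod\tilde K_p$ of its finite adelic points with $\tilde K_p\supset\SL_2(\ZZ_p)^2$. In particular $\tilde K_p$ contains the kernel of $\Spin\to\SO$. In $G(\QQ_p)$ we take the image of $\tilde K_p$ at the bad primes and $K_p$ at the others. A rational element of this product which lies in $G(\RR)^\circ$ has trivial spinor norm, and it lifts to $\prod\tilde K_p$. Thus $\Phi$ is the classical component of an adelic holomorphic form of weight $2$ on $G$ which is invariant under $\SL_2(\widehat\ZZ)^2$. Let $\cV$ be the space of all such forms, of all levels. The operators $D_p$ act on $\cV$ and commute.

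{\it A Hecke projection.} Let $\nu$ be the order of $\Phi$ along $\fz=0$. A nonzero Taylor coefficient of degree $\nu$ lies in $M_{2+\nu}(\SL_2(\ZZ))^{\otimes2}$. Write it as $\sum c_{f,g}f(\tau)g(\omega)$, with Hecke eigenforms whose first coefficient is $1$. It has no term in $\xi^1$, so $\sum_gc_{f,g}=0$ for every $f$. Hence $c_{f,g}\ne0$ for some $f\ne g$.

The eigenvalue $\lambda_p$ of $D_p$ on $f\otimes g$ is a nonzero multiple of $a_p(f)^2-a_p(g)^2$. It vanishes only on a set of primes of density zero. This is clear if one of the forms is an Eisenstein series. Otherwise the Zariski closure of the image of $\rho_f\times\rho_g$ is the group of pairs with equal determinants \cite{Ri}, and we apply \cite{Se}.

Consider the quotient of $\cV$ by the forms whose classical component vanishes to order greater than $\nu$ on $\fz=0$. It has finite dimension. Let $\pr$ be the projection of $\cV$ to the generalized eigenspace of the system $(\lambda_p)$ in this quotient. Then $\pr(\Phi)\ne0$.

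{\it Reduction to square-integrable forms.} Choose a good prime $p$ with $\lambda_p\ne0$. The constant term of $\Phi$ along $\mathcal N$ is left invariant under the rational points of $\Spin(V_1)$. By holomorphy it is invariant under the real points, and by strong approximation under all adelic points. The Iwasawa decomposition shows that, as a function on $G(\QQ_p)$, it is of the kind considered in Lemma \ref{local}(a). So $\Phi_1=D_p\Phi$ vanishes at all zero-dimensional cusps, and $\pr(\Phi_1)\ne0$.

On a Siegel set put $y_1=\operatorname{Im}\tau$ and $y_2=\operatorname{Im}\omega-Q(\operatorname{Im}\fz)/y_1$, so that $y_2\gg y_1\gg1$. There $\Phi_1=O(e^{-cy_1})$ with $c>0$, and its Petersson integral is $\ll\iint e^{-2cy_1}y_2^{-2}\,dy_1dy_2<\infty$. Hence $\Phi_1$ is a finite sum of isotypic components in the discrete spectrum, all of which lie in $\cV$. We choose one, $\Phi_2$, with $\pr(\Phi_2)\ne0$.

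{\it Conclusion.} We have $D_p\Phi_2\ne0$ whenever $\lambda_p\ne0$. We apply Lemmas \ref{arthur} and \ref{local}(b) at the inert primes $p$. Outside a set of density zero, they show that the Fourier coefficients of $\Phi_2$ vanish whenever $nm-Q(\ell)$ has odd $p$-adic valuation. For $m\ge1$, the $m$-th Fourier--Jacobi coefficient of $\Phi_2$ is a Jacobi form of weight $2$ on $\SL_2(\ZZ)$ for a sublattice of finite index in $L(m)$. It vanishes by Lemma \ref{CM}. The coefficient of index $0$ vanishes as before. So the classical component of $\Phi_2$ is zero, which contradicts $\pr(\Phi_2)\ne0$.
\end{proof}

\section{Applications}

\subsection{Products of weights $1/2$ and $1$}
Theorem \ref{structure} allows a product to split into factors which come from different lattices. The next two lemmas deal with this possibility.

\begin{lemma}\label{half}
The level of a holomorphic paramodular Borcherds product of weight $1/2$ is an even square.
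\end{lemma}

\begin{proof}
If $C=0$, then $\Theta$ does not depend on $z$ and $A=1/24$, contrary to \eqref{AC}. So $\Theta$ has positive index and constant theta coefficients. It therefore satisfies the heat equation, which forces $\kappa\le1$. Hence $A$ is $1/24$ or $1/8$, and $C=A$. The leading monomial $q^A\zeta^B\xi^A$ has $B\in\frac12\ZZ$ and $4A^2N=B^2$. So $\sqrt N$ is $12|B|$ or $4|B|$.
\end{proof}

\begin{lemma}\label{one}
If $\rank(L)=2$ and $\Phi=\Borch(\psi)$ is holomorphic of weight $1$, then $24A\in\{2,4,6,8\}$.
\end{lemma}

\begin{proof}
The weight is singular. By \cite{WW2}, the zeros of $\Phi$ are simple, and $\Phi$ changes sign under the reflection in each component of its divisor. Let $\Lambda\subset\ZZ\oplus L^\vee\oplus\ZZ$ be generated by the differences of the Fourier indices of $\Phi$. Taking the logarithm of the product, we see that $\Lambda$ is generated by the vectors $(n,\ell,m)$ with $f(nm,\ell)\ne0$. If $(n,\ell,m)^\perp$ lies in the divisor, its reflection preserves $\Lambda$.

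The number $\kappa$ counts the hyperplanes $(0,\ell,0)^\perp$ in the divisor. They are the mirrors of a crystallographic dihedral group, so $\kappa\le4$ or $\kappa=6$. Since $24A=2+2\kappa$, we have to exclude $\kappa=4$ and $\kappa=6$. In these cases $C=A$ is $5/12$ or $7/12$ by \eqref{AC}.

Let $R=\{\ell\ne0:f(0,\ell)\ne0\}$, and let $\ell\in R$ be longest on its line. Then $f(0,\ell)$ is the multiplicity of $(1,\ell,0)^\perp$, so it equals $1$. Applying the reflection in $(1,\ell,0)$ to $(0,0,1)$ and to $(0,x,0)$, $x\in R$, gives
$$
2/(\ell,\ell)\in\ZZ,\qquad 2(x,\ell)/(\ell,\ell)\in\ZZ.
$$
This reflection induces the reflection in $\ell$ on the projection of $\Lambda\cap\{m=0\}$ to $L^\vee$. Dihedral groups of order $8$ and $12$ are maximal finite subgroups of $\GL_2(\ZZ)$, so $\ell^\perp$ is one of the $\kappa$ mirrors. The only other possible elements of $R$ on the line of $\ell$ are $\pm\ell/2$. They do not occur, because the mirror has multiplicity one.

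Thus $R$ is a root system of type $B_2$ or $G_2$. For a long root $\ell$, the number $C=\frac12\sum_{x>0}(x,x)$ equals $\frac32(\ell,\ell)$ or $2(\ell,\ell)$ respectively. Hence $2/(\ell,\ell)$ is $36/5$ or $48/7$, a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
By Lemma \ref{half} it suffices to prove the second statement. Suppose that $F_j=\Borch(\Psi_j)\in M_2(\Gamma_{N_j})$ are infinitely many distinct primitive products which are not lifts and have no factor of weight $1/2$. By Theorem \ref{structure} we may assume that
$$
F_j=\pm\prod_{i=1}^s\Phi_i|_{\fz=zv_{ij}},\qquad \Phi_i=\Borch(\psi_i).
$$
The $\Phi_i$ are holomorphic and not constant. Their weights satisfy $k_i\in\frac12\ZZ$, $k_i\ge\frac12\rank(L_i)$, $k_i\ne\frac12$ and $\sum k_i=2$. So either $s=1$, or $s=2$ and $k_1=k_2=1$.

Suppose first that all $L_i$ have rank one. Write $v_{ij}=d_{ij}v_i$ with a generator $v_i$. As $\psi_i$ is even, we may take $d_{ij}>0$. Since $d_{ij}^2Q(v_i)=N_j$, the ratios $d_{ij}/d_{1j}$ do not depend on $j$. Hence $\Psi_j(\tau,z)=\Psi_0(\tau,d_jz)$, where $\Psi_0$ is fixed and $d_j=\gcd_i(d_{ij})$. Primitivity gives $d_j=1$, but the $F_j$ are distinct.

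Suppose next that $s=1$ and $\rank(L_1)\ge2$. The $q$-order $A$ of $\Phi_1$ equals that of $F_j$, so it is an integer. Then $\Phi_1$ is invariant under the Jacobi group, and by its symmetry or antisymmetry also under the second copy of $\SL_2(\ZZ)$. By Theorem \ref{lifts} it is a lift, and so are its pull-backs $F_j$. This is a contradiction.

In the remaining case $s=2$, and we may assume that $\rank(L_1)=2$. The sum $A_1+A_2$ of the $q$-orders is an integer. By Lemma \ref{one}, $24A_2$ is congruent to $16$, $18$, $20$ or $22$ modulo $24$. The pull-back of the theta block of $\Phi_2$ is a nonzero holomorphic Jacobi form of weight $1$ and of integral or half-integral index, with the character of $\eta^{24A_2}$. By \cite[\S12]{GSZ} (see also \cite{Sk}), such forms with the character of $\eta^h$ exist only for $h\equiv2,4,6,8,10,14\bmod24$. This contradiction completes the proof. \qed

\subsection{Antisymmetric forms and abelian surfaces}\label{sec:cor}
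In this subsection $N$ runs through the positive integers which are not even squares. Since lifts are symmetric, the construction of \cite{GW3} has no analogue in weight $2$ over these levels.

\begin{corollary}
The spaces $M_2(\Gamma_N)$ contain altogether only finitely many primitive antisymmetric Borcherds products.
\end{corollary}

Let $\mathcal B_N$ be the smallest subspace of $M_2(\Gamma_N)$ which contains all lifts and all Borcherds products in $M_2(\Gamma_N)$ and is stable under the Hecke operators prime to $N$.

\begin{corollary}
There is a finite set of systems of Hecke eigenvalues such that every non-lift eigenform in any $\mathcal B_N$ belongs to one of them at the primes not dividing $N$. In particular, only finitely many isogeny classes of abelian surfaces over $\QQ$ correspond to non-lift eigenforms in the spaces $\mathcal B_N$.
\end{corollary}

\begin{proof}
A product in $M_2(\Gamma_N)$ is a rescaling of a primitive holomorphic product with the same $q$-order $A$. The latter has trivial character, and its level is not an even square. Rescaling takes lifts to lifts and commutes with the Hecke operators prime to $N$, and these operators preserve the space of lifts. So $\mathcal B_N$ modulo lifts is a sum of quotients of the finite-dimensional Hecke modules generated by the exceptions in Theorem \ref{main}. The last assertion follows from Faltings' isogeny theorem.
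\end{proof}

By \cite{BCGP}, infinitely many abelian surfaces with endomorphism ring $\ZZ$ are modular. Over the levels considered here, linear combinations of products and lifts give the newforms of only finitely many of them.

\begin{remark}
We expect that the restriction on the level can be removed, but we have not proved this. By Theorem \ref{structure}, one would have to exclude holomorphic products of weight $3/2$ on lattices of rank at least $2$ with $24A\equiv21$ or $23\bmod24$.
\end{remark}

\end{document}
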